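\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Minimizing the conformal energy]{Minimizing the conformal energy of maps in even dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

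\begin{abstract}
B\'erard attached to maps from a manifold of even dimension $n$ a conformally invariant energy $\E$ whose Euler--Lagrange equation is elliptic of order $n$. We show that the invariant functionals $\E+\Lambda\int|du|^n$ have a sharp threshold which depends only on $n$ and on the target. Below it they are unbounded below on every homotopy class. Above it they have a smooth minimizer in every homotopy class, for every conformal structure, provided that $\pi_n$ of the target vanishes. For a nonpositively curved target, the threshold is zero exactly when $n\le6$ or the target is flat. We obtain an Eells--Sampson theorem for $\E$ itself in dimension $6$. We also give a $4$--manifold with positive Paneitz operator and a homotopy class of maps into a flat surface on which $\E$ has no critical point.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ and $(N,h)$ be smooth, closed, connected Riemannian manifolds of positive dimension, and let $n=\dim M$. For $n=2$, the energy $\frac12\int_M|du|^2$ of a map $u:M\to N$ is conformally invariant, and it has a smooth minimizer in each homotopy class if $\pi_2(N)=0$ \cite{SaU}. The main theorem of B\'erard \cite{B} extends the first property to every even $n$. It provides a conformally invariant functional $\E$ whose critical points, the \emph{C--harmonic maps}, solve a conformally covariant elliptic equation of order $n$. On functions this equation is given by the critical GJMS operator. The theorem says nothing about the second property.

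The closest existence result is due to Biquard and Madani \cite{BM}, who build on work of Lamm \cite{La}. They assume that $n=4$, that $N$ is nonpositively curved, and that $[g]$ satisfies the Gursky--Viaclovsky condition for positivity of the Paneitz operator. They then find a C--harmonic map in each homotopy class. A local uniqueness theorem, again for $n=4$, is proved in \cite{LZ}. In higher dimension, minimization has been studied by Gastel and Nerf \cite{GN} and by He, Jiang and Lin \cite{HJL}, but for \emph{extrinsic} energies. These depend on an embedding of $N$ and are automatically coercive. For B\'erard's intrinsic energy in dimension $n\ge6$, we know of no existence theorem on non--Einstein manifolds which applies to curved targets and arbitrary homotopy classes.

\vskip 0.2cm

Our aim is to strengthen B\'erard's theorem so that the functional also has the second property. For $n\ge4$ even and $\Lambda\in\R$, put
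\[
 \E_\Lambda(u)=\E(u)+\Lambda\int_M|du|^n\,dv_g .
\]
Like $\E$, this functional is intrinsic and conformally invariant, and its Euler--Lagrange equation is conformally covariant and elliptic of order $n$. The following statement is contained in Theorem \ref{threshold}, which also treats the case $\pi_n(N)\ne0$.

\begin{theorem}\label{A}
Let $n\ge4$ be even. For every $(N,h)$ there is a number $\Lambda_n(N)\in[0,\infty)$ such that the following holds for every $(M^n,[g])$.
\begin{enumerate}
\item If $\Lambda<\Lambda_n(N)$, then $\inf\E_\Lambda=-\infty$ on every homotopy class.
\item If $\Lambda>\Lambda_n(N)$, then $\E_\Lambda$ is bounded below. If moreover $\pi_n(N)=0$, every homotopy class contains a smooth map which minimizes $\E_\Lambda$ in that class.
\end{enumerate}
\end{theorem}

No curvature assumption is made on either manifold. One would of course like to dispense with the correction term. In the Eells--Sampson setting, Theorems \ref{low} and \ref{high} determine exactly when the threshold vanishes.

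\begin{theorem}\label{Bthm}
We have $\Lambda_4(N)=0$ for every $N$. If $N$ has nonpositive sectional curvature, then $\Lambda_n(N)=0$ if and only if $n\le6$ or $N$ is flat.
\end{theorem}

Thus, for $n\ge8$ and $N$ nonpositively curved but not flat, $\E$ is unbounded below on every homotopy class, even if $M$ is the round sphere. A similar failure is known for the four--dimensional Willmore energy, where it is also remedied by adding a pointwise invariant \cite{GR,Ma}. Dimension $6$ is the only remaining one in which the method of minimization can extend the theorem of Biquard and Madani to curved targets, and there it succeeds.

\begin{theorem}\label{Cthm}
Suppose that $n=6$ and that some metric in $[g]$ satisfies the curvature inequality \eqref{cond}. If $N$ is nonpositively curved, every homotopy class contains a smooth C--harmonic map which minimizes $\E$. The inequality is $C^4$--open. It holds for positive Einstein metrics, for $S^1\times S^5$, and for $\Sigma\times S^4(\rho)$, where $\Sigma$ is any closed Riemannian surface and the radius $\rho$ is small.
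\end{theorem}

At the threshold, some hypothesis on $[g]$ is necessary. The natural candidate is positivity of the GJMS operator, but it is not enough (Theorem \ref{example}).

\begin{theorem}
There is a closed $4$--manifold $(M,g)$ whose Paneitz operator is nonnegative with only the constants in its kernel, and a homotopy class of maps from $M$ to a flat Klein bottle which contains no C--harmonic map.
\end{theorem}

The threshold is a best constant on $\R^n$. We transfer the corresponding inequality to $M$ by folding small cubes into tori. Surgery on annuli then shows that minimizing sequences do not concentrate. To produce negative energy when $n\ge8$, we compose a closed geodesic with a function having a nearly harmonic saddle point, and push the two rising sectors of the saddle onto different geodesics. To leading order, the cost is a derivative of order $n/2-1$ of a capacity, whose sign can be chosen.

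We do not decide whether non--minimizing C--harmonic maps exist in general for $n\ge8$, and we do not claim that \eqref{cond} is necessary.

\section{The Poincar\'e metric and the renormalized energy}

\subsection{The functional}

Throughout, $n=2m\ge4$ and $k=m-1$. We write $\delta$ for the divergence, $\Delta=\delta d\ge0$ and $\tau=\delta du$. The symbol $[r^j]$ denotes the coefficient of $r^j$.

Let $g_+=r^{-2}(dr^2+g_r)$ be the Poincar\'e metric of $g$ \cite{FG}. We only use the expansion of $g_r$ through order $r^{2k}$. It is even in $r$, and its coefficients are natural curvature tensors. We recall from \cite[Th\'eor\`emes 3.1 and 4.1]{B} the following facts. Every $u\in C^\infty(M,N)$ has an extension $\tilde u$, smooth in $(x,r^2)$ and unique modulo $O(r^n)$, such that
\[
 \Theta(\tilde u):=r^{-2}\delta^{g_+}d\tilde u=O(r^{2k}).
\]
With $c_n=(-4)^k(k!)^2$, set
\begin{equation}\label{def}
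 \E(u)=\frac{c_n}2\,[r^{2k}]\int_M|d\tilde u|^2_{dr^2+g_r}\,dv_{g_r},\qquad \cH(u)=c_n\,[r^{2k}]\,\Theta(\tilde u).
\end{equation}
Then $\E$ is conformally invariant, and its $L^2$--gradient is $\cH$. The operator $\cH$ has leading term $(\delta d)^k\tau$, and it is multiplied by $e^{-n\omega}$ when $g$ is replaced by $e^{2\omega}g$. The gradient of $\E_\Lambda$ is $\cH(u)+n\Lambda\,\delta(|du|^{n-2}du)$, which has the same covariance and the same leading term.

The constant $c_n$ is fixed by the flat linear case. If $g$ is flat and $f$ is a function, then
\begin{equation}\label{flat}
 \tilde f=\sum_{j=0}^k\kappa_jr^{2j}(-\Delta)^jf,\qquad \kappa_j=\frac{(k-j)!}{4^j\,j!\,k!},
\end{equation}
and $\cH(f)=\Delta^mf$. If $\gamma$ is a unit speed geodesic of $N$, then $\gamma\circ f$ has the extension $\gamma\circ\tilde f$. Hence, still for flat $g$,
\begin{equation}\label{geod}
 \cH(\gamma\circ f)=(\Delta^mf)\,\gamma'(f),\qquad \E(\gamma\circ f)=\frac12\int|\nabla^mf|^2 .
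\end{equation}

Let $\cC$ be the set of smooth maps $\R^n\to N$ which are constant outside a compact set. Formula \eqref{def} also defines $\E$ on $\cC$.

\subsection{Structure of the Lagrangian}

Embed $N$ isometrically in $\R^q$, and let $\Pi$ be the nearest point projection. We write $\nabla^ju$ for the covariant derivatives of $u$ as an $\R^q$--valued function, and $\partial^ju$ for its coordinate derivatives. A \emph{monomial} is an expression
\[
 a(x,u)[\nabla^{j_1}u,\dots,\nabla^{j_p}u],\qquad j_i\ge1,
\]
with $a$ smooth and multilinear. Its \emph{degree} is $p$ and its \emph{weight} is $\sum j_i$. We put
\[
 e(u)=\sum_{j=1}^m|\nabla^ju|^{n/j}.
\]

\begin{lemma}\label{structure}
We have $\E_\Lambda(u)=\int_ML_g(u)\,dv_g$, where $L_g(u)-\frac12|\nabla^mu|^2$ is a finite sum of monomials with all $j_i\le m$. Each of these monomials has either weight $n$ and degree at least $3$, or weight less than $n$. Those of weight $n$ are universal contractions by $g$, with coefficients depending only on $u$. The others vanish when $g$ is flat.
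\end{lemma}

\begin{proof}
In $\R^q$, the equation $\Theta(\tilde u)=0$ is the linear equation plus a term quadratic in $d\tilde u$, given by the second fundamental form. By induction on $j\le k$, the coefficient $[r^{2j}]\tilde u$ is therefore the sum of $\kappa_j(-\Delta)^ju$, of universal monomials of weight $2j$ and degree at least $2$, and of monomials of lower weight containing the curvature of $g$.

Substitute this in \eqref{def}. The terms of weight $n$ and degree $2$ are those of the flat linear case. They integrate to $\frac12\int|\nabla^mu|^2$, up to curvature terms of lower weight. In any other term with some $j_i>m$, integrate by parts until $j_i=m$. This neither raises the weight nor lowers the degree, and the remaining factors then have total weight at most $m$. Finally, $|du|^n$ is a monomial of degree $n\ge4$.
\end{proof}

We write $L_0$ for the Lagrangian on $\R^n$. It is invariant under Euclidean motions and satisfies $|L_0|\le Ce$. Note that each monomial of Lemma \ref{structure} contains at most one factor of order $m$.

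\begin{lemma}\label{garding}
There are $c,C>0$ such that $c\int e(u)\le\E(u)+C\int|du|^n+C$ for all $u\in C^\infty(M,N)$. On $\cC$ the same holds without the additive constant.
\end{lemma}

\begin{proof}
By Young's inequality,
\[
 L_g\ge\tfrac14|\nabla^mu|^2-C\sum_{j<m}|\nabla^ju|^{n/j}-C .
\]
For $j<m$ and $\vartheta=\frac{j-1}{m-1}$, the Gagliardo--Nirenberg inequality gives
\[
 \|\nabla^ju\|_{n/j}\le C\|\nabla^mu\|_2^{\vartheta}\|du\|_n^{1-\vartheta}+C\|du\|_n .
\]
Since $\frac{n\vartheta}{2j}+\frac{1-\vartheta}{j}=1$, it follows that
\[
 \int|\nabla^ju|^{n/j}\le\eps\int|\nabla^mu|^2+C_\eps\int|du|^n+C .
\]
Take $\eps$ small. On $\cC$ the inhomogeneous terms are absent.
\end{proof}

\section{The threshold}

\subsection{Statement}

\begin{definition}
We set
\[
 \Lambda_n(N)=\sup\Big\{-\E(w)\Big/\int|dw|^n\ :\ w\in\cC\text{ nonconstant}\Big\}.
\]
Two maps $M\to N$ are in the same \emph{punctured class} if their restrictions to the complement of a point are homotopic.
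\end{definition}

We abbreviate $\Lambda_n(N)$ to $\Lambda_n$. It is finite by Lemma \ref{garding}. It is nonnegative, as one sees from \eqref{geod} with $w=\gamma(tf)$ and $t\to\infty$.

Punctured classes do not depend on the chosen point, and changing a map inside a small ball does not change its punctured class. They are unions of homotopy classes, and they coincide with the homotopy classes when $\pi_n(N)=0$.

\begin{theorem}\label{threshold}
If $\Lambda<\Lambda_n$, then $\inf\E_\Lambda=-\infty$ on every homotopy class. If $\Lambda>\Lambda_n$, there are $c,C>0$ such that
\begin{equation}\label{coercive}
 \E_\Lambda(u)\ge c\int_Me(u)-C\qquad\text{for all }u\in C^\infty(M,N),
\end{equation}
and every punctured class contains a smooth minimizer of $\E_\Lambda$.
\end{theorem}

\subsection{Proof of Theorem \ref{threshold}}

\subsubsection{Below the threshold}
Choose $w\in\cC$ with $\E_\Lambda(w)<0$. After placing $w$ next to its mirror image, we may assume that $w$ is null--homotopic relative to infinity. Any homotopy class contains a map $u$ equal to $w(\infty)$ on a small ball. Insert in this ball $j$ disjoint copies of $w$, scaled down in normal coordinates. The homotopy class is unchanged. By Lemma \ref{structure}, the energy tends to $\E_\Lambda(u)+j\,\E_\Lambda(w)$ as the scale tends to $0$. Now let $j\to\infty$.

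\subsubsection{At the threshold}

\begin{lemma}\label{torus}
Every smooth null--homotopic map $v$ from a rectangular flat $n$--torus to $N$ satisfies $\E_{\Lambda_n}(v)\ge0$.
\end{lemma}

\begin{proof}
Lift $v$ to $\R^n$. Use a smooth null--homotopy to make it constant across a collar of width $1$ around $[-R,R]^n$, with derivatives bounded independently of $R$. The resulting map lies in $\cC$. Its energy is nonnegative and equals $cR^n\E_{\Lambda_n}(v)+O(R^{n-1})$, with $c>0$.
\end{proof}

\begin{lemma}\label{local}
For each $\eta>0$ there is $C_\eta$ such that $\E_{\Lambda_n}(u)\ge-\eta\int_Me(u)-C_\eta$ for all $u\in C^\infty(M,N)$.
\end{lemma}

\begin{proof}
Take $\Lambda=\Lambda_n$. Let $U\subset\R^n$ be bounded and open, and let $0\le\chi\in C_c^\infty(U)$. We first show that for each $\eta'>0$ there is $C$ such that
\begin{equation}\label{loc}
 \int\chi L_0(u)\ge-\eta'\int_Ue(u)-C\qquad\text{for all }u\in C^\infty(U,N).
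\end{equation}
Let $\psi$ be a smooth function of small period $\ell$ with $|\psi|\le\ell$ and $|\psi'|\le1$. We require that $\psi'=\pm1$ on an open set filling a proportion $1-\ell$ of each period. Put $\Psi(x)=(\psi(x_1),\dots,\psi(x_n))$. For $a\in\supp\chi$, the map $u_a=u(a+\Psi)$ is periodic and null--homotopic. By Lemma \ref{torus}, the function
\[
 F(x)=\int\chi(a)\,L_0(u_a)(x)\,da
\]
has nonnegative mean over a period cell.

Outside a proportion at most $n\ell$ of the cell, $\Psi$ is a local isometry. At such points,
\[
 F(x)=\int\chi(y-\Psi(x))\,L_0(u)(y)\,dy\le\int\chi L_0(u)+C\ell\int_Ue(u).
\]
At the other points, the chain rule and Young's inequality give
\[
 e(u_a)(x)\le C\,e(u)(a+\Psi(x))+C_\psi ,
\]
where $C$ is independent of $\psi$ because $|\psi'|\le1$. Hence $F(x)\le C\int_Ue(u)+C'_\psi$ there. Averaging, and using $|L_0|\le Ce$, we get
\[
 0\le\int\chi L_0(u)+C\ell\int_Ue(u)+C'_\psi .
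\]
This is \eqref{loc} when $\ell$ is small.

Now cover $M$ by finitely many charts in which $|g_{ij}-\delta_{ij}|\le\eta$. The Christoffel symbols contribute only terms of lower weight. So in each chart
\[
 |L_g\sqrt{\det g}-L_0|\le C\eta\,e+C_\eta ,
\]
with $C$ independent of the cover. Apply \eqref{loc} to a subordinate partition of unity, with $\eta'$ equal to $\eta$ divided by the number of charts, and sum. This proves the lemma with $C\eta$ in place of $\eta$.
\end{proof}

\subsubsection{Above the threshold}
If $\Lambda>\Lambda_n$, write
\[
 \E_\Lambda=(1-t)\E_{\Lambda_n}+t\E_{\Lambda'},\qquad 0<t<1,
\]
with $\Lambda'$ larger than the constant in Lemma \ref{garding}. Lemmas \ref{garding} and \ref{local} give \eqref{coercive}. On $\cC$, the same decomposition gives $\E_\Lambda\ge c\int e$. The existence of minimizers now follows from Proposition \ref{direct} below. \qed

\section{Existence and regularity of minimizers}

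\subsection{Statement}

\begin{proposition}\label{direct}
Suppose that for every $K$ there is $c>0$ such that
\begin{equation}\label{H}
 \E_\Lambda(w)\ge c\int|\partial^mw|^2\qquad\text{for all }w\in\cC\text{ with }\int e(w)\le K.
\end{equation}
If a punctured class contains a minimizing sequence for $\E_\Lambda$ which is bounded in $W^{m,2}$, then it contains a smooth minimizer.
\end{proposition}

The proof combines classical tools: mollification at a variable scale, after Schoen and Uhlenbeck \cite{SU}, hole filling, and the concentration--compactness argument of Lions \cite{Li}. For regularity results on closely related systems, see \cite{GS,HJL}.

\subsection{Proof of Proposition \ref{direct}}

\subsubsection{Surgery on an annulus}
For $U\subset\R^n$, put $\|u\|_U=\max_{1\le j\le m}\|\partial^ju\|_{L^{n/j}(U)}$. This quantity is scale invariant. By H\"older's inequality, $\int_U|L_0(u)|\le C\|u\|_U^2$ when $\|u\|_U\le1$. Let $A_r=B_{2r}\setminus\overline B_r$.

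\begin{lemma}\label{surgery}
There are $\eps_0,C>0$ with the following property. If $u:\overline A_r\to N$ is smooth and $\|u\|_{A_r}\le\eps_0$, there are smooth maps $v,w:\overline A_r\to N$ such that:
\begin{enumerate}
\item $v$ equals $u$ near the outer boundary and is constant near the inner one;
\item $w$ equals $u$ near the inner boundary and is constant near the outer one;
\item $\|v\|_{A_r}+\|w\|_{A_r}\le C\|u\|_{A_r}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $r=1$ and $A=A_1$. Choose $0\le\sigma\in C_c^\infty(A)$ with $|d\sigma|\le\frac12$, equal to a positive constant on a smaller annulus $A'$. For a mollifier $\rho$ supported in $B_1$, set
\[
 u_1(x)=\int\rho(y)\,u(x+\sigma(x)y)\,dy .
\]
The maps $x\mapsto x+\sigma(x)y$ are diffeomorphisms of $A$ with uniform bounds, so $\|u_1\|_A\le C\|u\|_A$. By Poincar\'e's inequality, $\dist(u_1,N)\le C\|du\|_{L^n(A)}$. On $A'$ we also have $|du_1|\le C\|u\|_A$, so that $|u_1-p|\le C\|u\|_A$ there for some $p\in N$.

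Let $\zeta$ be a radial function passing from $0$ to $1$ inside $A'$. Take
\[
 v=\Pi\big(\zeta u_1+(1-\zeta)p\big),\qquad w=\Pi\big((1-\zeta)u_1+\zeta p\big).
\]
The estimate follows from the chain rule and H\"older's inequality.
\end{proof}

\subsubsection{There is no concentration}
Let $(u_i)$ be the minimizing sequence. By Sobolev's inequality, $\int e(u_i)$ is bounded. After passing to a subsequence, $u_i\to u$ weakly in $W^{m,2}$ and almost everywhere, and $|\nabla^ju_i|^{n/j}dv_g$ converges weakly to a measure $\mu_j$ for $1\le j\le m$. Put $\Phi(S)=\max_j\mu_j(S)^{j/m}$.

Work in normal coordinates at any point. On $B_{2r}$, replacing $L_g$ by $L_0$, or $\nabla$ by $\partial$, changes our integrals and norms by $O(r)$. This follows from H\"older's inequality and the energy bound.

Suppose that $\|u_i\|_{A_r}$ is small, and let $v_i,w_i$ be given by Lemma \ref{surgery}. Extended by a constant inside and by $u_i$ outside, $v_i$ lies in the punctured class of $u_i$. Since $(u_i)$ is minimizing,
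\[
 \int_{B_{2r}}L_0(u_i)\le C\|u_i\|_{A_r}^2+Cr+o(1).
\]
Extended by $u_i$ inside and by a constant outside, $w_i$ lies in $\cC$. The last inequality, \eqref{H} and Sobolev's inequality give
\[
 \|u_i\|^2_{B_r}\le C\,\E_\Lambda(w_i)\le C\|u_i\|_{A_r}^2+Cr+o(1).
\]
Thus there are $r_0,\eps_1,C_1>0$, independent of the centre, such that
\begin{equation}\label{hole}
 \Phi(B_r)\le C_1\Phi(\overline A_r)+C_1r\qquad\text{if }r\le r_0\text{ and }\Phi(\overline A_r)\le\eps_1 .
\end{equation}
Since $\Phi(\overline A_r)\to0$ as $r\to0$, the measures $\mu_j$ have no atoms. By compactness, \eqref{hole} then applies to all sufficiently small balls.

Write $\phi(r)=\Phi(B_r)$, and fix an integer $T$ with $(T/2m)^{1/m}\ge4C_1$ and $T\ge2m$. Suppose that $r$ is small and $\phi(r)>2^{T+1}C_1r$. Then \eqref{hole} gives $\Phi(\overline A_{2^tr})\ge\phi(r)/2C_1$ for $0\le t<T$. One index $j$ realizes the maximum for at least $T/m$ of these annuli, and each point lies in at most two of them. Hence $\phi(2^{T+1}r)\ge2\phi(r)$. In all cases, therefore,
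\[
 \phi(r)\le\tfrac12\phi(2^{T+1}r)+Cr .
\]
Iterating, we find $\beta\in(0,1)$ such that, for all balls and all $j\le m$,
\begin{equation}\label{morrey}
 \int_{B_r}|\nabla^ju|^{n/j}\le\mu_j(B_r)\le Cr^\beta .
\end{equation}
In particular, $u$ is H\"older continuous by Morrey's lemma.

\subsubsection{The limit is a minimizer}
For $j<m$, Sobolev's inequality with a cutoff and Rellich's theorem give
\[
 \limsup_i\int_{B_r}|\nabla^j(u_i-u)|^{n/j}\le C\mu_m(\overline B_{2r})^{m/j}.
\]
Sum over a cover of $M$ with bounded overlap, use \eqref{morrey}, and let $r\to0$. This shows that $\nabla^ju_i\to\nabla^ju$ strongly in $L^{n/j}$. The monomials of Lemma \ref{structure} are at most linear in $\nabla^mu$, so their integrals converge. Therefore $\E_\Lambda(u)\le\liminf\E_\Lambda(u_i)$.

Let $u_i^t$ be the average of $u_i$ over geodesic balls of radius $t$. Fix a small $r$. By \eqref{morrey} and Poincar\'e's inequality, $\Pi(u_i^t)$ is defined for all $t\le r$ when $i$ is large, and so is $\Pi(u^t)$. Moreover $u_i^r\to u^r$ uniformly. So $u$ is homotopic to $u_i$ for large $i$.

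Continuous $W^{m,2}$ maps into $N$ are limits of smooth maps in $W^{m,2}\cap C^0$. Hence $u$ minimizes $\E_\Lambda$ among such maps in its punctured class.

\subsubsection{Regularity}
Differentiate $\E_\Lambda(\Pi(u+t\zeta))$ at $t=0$, for $\zeta\in C^\infty(M,\R^q)$. Since $du$ is tangent to $N$, the normal part of $\nabla^mu$ is a sum of monomials of weight $m$ and degree at least $2$. Lemma \ref{structure} then gives, in the sense of distributions,
\begin{equation}\label{EL}
 (\nabla^m)^*\nabla^mu=\sum_{l=0}^m(\nabla^l)^*F_l .
\end{equation}
Here $F_l$ is a sum of monomials with all $j_i\le m$, of weight at most $n-l$, and of degree at least $2$ when the weight equals $n-l$. In particular, $F_m$ does not contain $\nabla^mu$.

We use a theorem of Adams \cite{Ad}. Let $f$ have compact support and satisfy $\int_{B_r}|f|^s\le Cr^\beta$ for all balls, with $s\ge1$. If $0<a<(n-\beta)/s$, then the Riesz potential $I_af$ lies in $L^p_{loc}$ whenever $\frac1p>\frac1s-\frac a{n-\beta}$.

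Take first $s=2$ and $a=m-j$. By \eqref{morrey}, $\nabla^ju\in L^p$ for some $p>n/j$ when $j<m$. So every monomial of $F_l$ lies in $L^s$ for some $s>n/(n-l)$, except for the terms of $F_0$ which are quadratic in $\nabla^mu$. To these we apply the theorem with $s=1$ and $a=m$. Altogether, the right side of \eqref{EL} lies in $W^{-m,p}$ for some $p>2$. By elliptic regularity, $u\in W^{m,p}$.

Write $\frac1p=\frac12-\omega$. Then $\nabla^ju\in L^s$ whenever $\frac1s>\max(0,\frac jn-\omega)$. Distinguish whether a monomial has zero, one, or several factors of order greater than $n\omega$. In each case we find
\[
 F_l\in L^s,\qquad \frac1s=1-\frac ln-\omega',\qquad\text{for all }\ 0<\omega'<\min\Big(\frac12,\,2\omega,\,\omega+\frac1n\Big).
\]
By \eqref{EL}, we may replace $\omega$ by $\omega'$. Iterating, $u\in W^{m,p}$ for all $p<\infty$.

Finally, suppose that $u\in W^{m+j,p}$ for all $p$. Then $F_m\in W^{j+1,p}$, and $F_l\in W^{j,p}$ for $l<m$. So $u\in W^{m+j+1,p}$ for all $p$. Thus $u$ is smooth. \qed

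\section{Study in low dimensions}

\subsection{Explicit formulas}

In dimension $4$, by \cite[Th\'eor\`eme 5.1]{B},
\begin{equation}\label{E4}
 2\E(u)=\int_M|\tau|^2+T(du,du),\qquad T=\tfrac23\Scal g-2\Ric .
\end{equation}
In dimension $6$, B\'erard computes $\E$ for an Einstein source and a symmetric target, and for the identity map. We need the general formula. Let $P$ be the Schouten tensor, $J$ its trace and $B$ the Bach tensor. Let $\nabla^h$ be the connection on $u^*TN$, and put $S(X)=\sum_iR^h(X,du(e_i))du(e_i)$. Thus $S\le0$ when $N$ is nonpositively curved.

\begin{proposition}
Let $n=6$, and put $\mathsf A=48P^2-32JP+8(J^2-|P|^2)g+8B$. Then
\begin{equation}\label{E6}
 2\E(u)=\int_M|\nabla^h\tau|^2-\langle S\tau,\tau\rangle-2J|\tau|^2+\big\langle(8Jg-16P)du,\nabla^h\tau\big\rangle+\mathsf A(du,du).
\end{equation}
\end{proposition}

\begin{proof}
By \cite{FG}, $g_r=g-Pr^2+(\frac14P^2-\frac18B)r^4+\cdots$. Hence $\nu=dv_{g_r}/dv_g$ satisfies
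\[
 \nu=1-\tfrac J2r^2+\tfrac18(J^2-|P|^2)r^4+\cdots,\qquad \nu\,g_r^{-1}=g+\big(P-\tfrac J2g\big)r^2+\tfrac1{64}\mathsf A\,r^4+\cdots .
\]
Write $\tilde u=\exp_u(r^2a+r^4b)$, where $a=-\tau/8$. Modulo $O(r^6)$, we have $|\partial_r\tilde u|^2=4r^2|a|^2+16r^4\langle a,b\rangle$. The first and second variation formulas give
\[
 \int|d\tilde u|_g^2=\int|du|^2+2r^2\langle\tau,a\rangle+r^4\big(2\langle\tau,b\rangle+|\nabla^ha|^2-\langle Sa,a\rangle\big).
\]
The terms containing $b$ cancel in \eqref{def}. The term $P-\frac J2g$ contributes $2\langle(P-\frac J2g)du,\nabla^ha\rangle$ to the coefficient of $r^4$. Multiplying by $c_6=64$ gives \eqref{E6}.
\end{proof}

\subsection{Statement and examples}

\begin{theorem}\label{low}
We have $\Lambda_4(N)=0$ for every $N$. Suppose now that $N$ is nonpositively curved and $n\in\{4,6\}$.
\begin{enumerate}
\item We have $\Lambda_n(N)=0$.
\item A homotopy class contains a smooth minimizer of $\E$ if and only if it contains a minimizing sequence along which $\int|du|^2$ is bounded.
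\item If $n=6$, this holds for every homotopy class as soon as there is a constant $c\ge2\max J$ such that
\begin{equation}\label{cond}
 \mathsf A+\tfrac65(c-2\max J)\Ric-\tfrac14\big((8J-c)g-16P\big)^2>0 .
\end{equation}
\end{enumerate}
\end{theorem}

Condition \eqref{cond} is $C^4$--open, since $c$ can be increased slightly. Suppose that $J$ is a positive constant, and let $P_0$ be the trace--free part of $P$. With $c=\frac{16}3J$, the condition becomes
\[
 \tfrac76J^2g+B>2P_0^2+|P_0|^2g .
\]
This holds for positive Einstein metrics. It also holds for $S^1\times S^5$, where $J=2$, $B=0$, and $P_0$ has eigenvalues $-\frac56$ and $\frac16$.

On $\R^2\times S^4$ we have $J=\frac65$, and $P$ has eigenvalues $-\frac3{10}$ and $\frac9{20}$. Since $P$ is parallel, $B=6P^2-|P|^2g$. With $c=7J$, the left side of \eqref{cond} has eigenvalues $\frac{171}{25}$ and $\frac{261}{25}$. After rescaling, \eqref{cond} therefore holds on $\Sigma\times S^4(\rho)$ for every closed surface $\Sigma$ and all small $\rho$. Theorem \ref{Cthm} thus follows from Theorem \ref{low}.

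\begin{remark}
Some curvature assumption on $N$ is needed for $\Lambda_6(N)=0$. Let $u$ run along the parallel of colatitude $\theta\in(\frac\pi4,\frac\pi2)$ in $S^2$, with longitude $x_1$. The integrand in \eqref{E6} is $\sin^2\theta\cos^2\theta\cos2\theta<0$. By Lemma \ref{torus}, $\Lambda_6(S^2)>0$.
\end{remark}

\subsection{Proof of Theorem \ref{low}}

The assertions on $\Lambda_n$ follow from \eqref{E4} and \eqref{E6} on $\R^n$. For the rest we use Bochner's formula, as Biquard and Madani \cite{BM} do in dimension $4$:
\begin{equation}\label{bochner}
 -\tfrac12\Delta|du|^2\ge|\nabla^hdu|^2-\langle\nabla^h\tau,du\rangle+\Ric(du,du).
\end{equation}
Put $X=\|\tau\|_2$ if $n=4$, and $X=\|\nabla^h\tau\|_2$ if $n=6$. We claim that
\begin{equation}\label{Ln}
 \|du\|_n\le C(X+\|du\|_2),
\end{equation}
and that the last term may be omitted on $\cC$. For $n=4$, integrate \eqref{bochner} and apply Sobolev's inequality to $|du|$. For $n=6$, multiply \eqref{bochner} by $|du|^2$, integrate, and apply Sobolev's inequality to $|du|^2$. This gives
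\[
 \|du\|_6^4\le CX\|du\|_6^3+C\|du\|_4^4\le C(X+\|du\|_2)\|du\|_6^3 .
\]

On $\cC$ we thus have $\|dw\|_n^2\le CX^2\le C\E(w)$. Lemma \ref{garding} then yields $\int e(w)\le C(1+\|dw\|_n^{n-2})\E(w)$. This is \eqref{H} with $\Lambda=0$.

On $M$, the identity $\|\tau\|_2^2=\int\langle du,\nabla^h\tau\rangle$ and formulas \eqref{E4} and \eqref{E6} give $2\E(u)\ge\frac12X^2-C\|du\|_2^2$. By \eqref{Ln} and Lemma \ref{garding}, a minimizing sequence with $\|du\|_2$ bounded is bounded in $W^{m,2}$. Since $N$ is aspherical, Proposition \ref{direct} proves (2). The converse implication is trivial.

For (3), the same identity turns \eqref{E6} into
\[
 2\E(u)\ge\int|\nabla^h\tau|^2+(c-2J)|\tau|^2+\big\langle((8J-c)g-16P)du,\nabla^h\tau\big\rangle+\mathsf A(du,du).
\]
Since $|\nabla^hdu|^2\ge\frac16|\tau|^2$, integrating \eqref{bochner} gives $\int|\tau|^2\ge\frac65\int\Ric(du,du)$. Completing the square in $\nabla^h\tau$, we see that \eqref{cond} implies $\E(u)\ge c'\|du\|_2^2$ for some $c'>0$. So (2) applies to every class. \qed

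\section{Dimension at least $8$}

\subsection{Statement}

If $N$ is flat, a map of $\cC$ lifts to Euclidean space and has nonnegative energy, so $\Lambda_n(N)=0$. The next theorem therefore completes the proof of Theorem \ref{Bthm}.

\begin{theorem}\label{high}
If $n\ge8$ and $N$ is nonpositively curved but not flat, then $\Lambda_n(N)>0$.
\end{theorem}

By Lemma \ref{torus}, it is enough to find a null--homotopic map from a flat torus with $\E<0$. Our maps will depend on only two of the $n$ variables, $t=(x,y)\in\R^2$. There are four steps.
\begin{enumerate}
\item We choose a closed geodesic $\gamma$ and a Jacobi field $Y$ which decays at $-\infty$.
\item We associate a capacity to $Y$ and to the saddle $x^2-y^2$.
\item We deduce that the second variation at $\gamma\circ\phi$ takes a negative value, for some polynomial $\phi$ which perturbs this saddle.
\item We integrate this variation and fold it into a periodic map.
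\end{enumerate}

\subsection{Proof of Theorem \ref{high}}

\subsubsection{The geodesic}
In a closed nonpositively curved manifold, the unit vectors tangent to closed geodesics are dense \cite{BBS,Ba}. So there is a unit speed closed geodesic $\gamma:\R\to N$, of period $\ell$, along which $K=-R^h(\cdot,\gamma')\gamma'$ is not identically zero. (If the curvature is negative, any closed geodesic will do.)

Use a parallel frame along $\gamma$. Then $K(s)\ge0$ and $K(s+\ell)=O^{-1}K(s)O$, with $O$ orthogonal. We restrict to the orthogonal complement $E\ne0$ of $\bigcap_s\ker K(s)$, which is invariant under $O$ and $K(s)$.

If $Y''=KY$, then $|Y|^2$ is convex. A bounded solution is therefore constant and annihilated by $K$, so it vanishes. Hence the symplectic map $Y\mapsto OY(\cdot+\ell)$ has no eigenvalue of modulus $1$.

Let $Z_\pm(s)\in\operatorname{End}(E)$ be matrix solutions whose columns form a basis of the solutions decaying as $s\to\mp\infty$. The decay is exponential. By convexity, $Z_\pm(s)$ is invertible, and $Z_+^{-1}$ is bounded near $+\infty$. The matrices $U_\pm=Z_\pm'Z_\pm^{-1}$ are symmetric, because the Wronskians vanish. They are periodic up to conjugation by $O$, they satisfy $U'+U^2=K$, and $U_+-U_-$ is invertible.

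Fix a complex solution $Y\ne0$ with
\[
 OY(s+\ell)=\varrho\,Y(s),\qquad|\varrho|^2=e^{\lambda\ell},\qquad\lambda>0 .
\]
Then $Y'=U_+Y$. On $E\otimes\mathbb C$ we use the real part of the Hermitian product.

\subsubsection{The capacity}
Let $\phi_0=x^2-y^2$, and let $\cS$ be the Schwartz space of maps $\R^2\to E\otimes\mathbb C$. For $\theta\in\R$, set
\[
 \cJ_\theta=\Delta+|d\phi_0|^2K(\phi_0+\theta).
\]
Since $\phi_0$ is harmonic, the Riccati equation gives, for $U=U_\pm(\phi_0+\theta)$,
\begin{equation}\label{riccati}
 \langle\cJ_\theta w,w\rangle=|dw-Uw\,d\phi_0|^2+\delta\langle dw-Uw\,d\phi_0,w\rangle .
\end{equation}
Using both signs and $K\ge0$, we get
\[
 \int\langle\cJ_\theta v,v\rangle\ge c\int|dv|^2+|t|^2|v|^2\qquad\text{for }v\in\cS .
\]
So $\cJ_\theta v=f$ has a unique finite energy solution for each $f\in\cS$. Test the equation against $\rho^2v$, where $\rho$ runs over truncated powers of $1+|t|$. By induction, $|t|^jv\in L^2$ for all $j$. The derivatives of the potential grow polynomially, so interior estimates give $v\in\cS$. Thus $\cJ_\theta$ is an automorphism of $\cS$. The estimates are uniform in $\theta$, and the resolvent identity shows that the inverse is smooth in $\theta$.

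Let $\chi=\chi_0(x/\sqrt{1+y^2})$, where $\chi_0$ is smooth, equal to $0$ on $(-\infty,-\frac12]$ and to $1$ on $[\frac12,\infty)$. Then $d\chi$ is supported in
\[
 \Omega=\{4x^2\le1+y^2\},
\]
and $\phi_0\le C-c|t|^2$ on $\Omega$. Put $W_\theta=\chi Y(\phi_0+\theta)$. Since $\cJ_\theta$ annihilates $Y(\phi_0+\theta)$, the function $G_\theta=\cJ_\theta W_\theta$ is supported in $\Omega$ and lies in $\cS$. For $v\in\cS$ we have
\[
 \int\langle G_\theta,W_\theta\rangle+2\langle G_\theta,v\rangle+\langle\cJ_\theta v,v\rangle=\int\big|Y\,d\chi+dv-U_+v\,d\phi_0\big|^2 ,
\]
where $Y$ and $U_+$ are evaluated at $\phi_0+\theta$. Indeed, for compactly supported $v$ this is \eqref{riccati} with $w=W_\theta+v$, and both sides are continuous on $\cS$.

Let $\mathsf C(\theta)$ be the value of this expression at $v=-\cJ_\theta^{-1}G_\theta$. If it were zero, $Z_+(\phi_0+\theta)^{-1}(W_\theta+v)$ would be constant. But along $y=0$ this function tends to $0$ as $x\to-\infty$, and to $Z_+^{-1}Y\ne0$ as $x\to+\infty$. So $\mathsf C$ is smooth and positive. By construction, $\mathsf C(\theta+\ell)=e^{\lambda\ell}\mathsf C(\theta)$. Consequently,
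\begin{equation}\label{average}
 \int_0^\ell e^{-\lambda\theta}\,\mathsf C(\theta+z)\,d\theta=C_0\,e^{\lambda z},\qquad C_0>0 .
\end{equation}

Let $\alpha=0$ if $k$ is odd and $\alpha=1$ if $k$ is even. Put $a=\frac{3\alpha}{4k(k-1)}$. We can choose $b\in\R$ so that
\[
 c_n[\sigma^k]\,e^{\lambda(b\sigma-a\sigma^2)}<0 .
\]
If $k$ is odd, then $c_n<0$ and we take $b=1$. If $k$ is even, the coefficient is a nonzero polynomial in $b$. Its integral against $e^{-\lambda b^2/4a}\,db$ vanishes, because $\int e^{-\lambda(b-2a\sigma)^2/4a}\,db$ does not depend on $\sigma$. So it takes negative values.

By \eqref{average}, we may now fix $\theta$ such that
\begin{equation}\label{sign}
 c_n[\sigma^k]\,\mathsf C(\theta+b\sigma-a\sigma^2)<0 .
\end{equation}

\subsubsection{A negative second variation}
For small $\eta>0$, put
\[
 \phi=\theta+(1+2kb\eta)x^2-y^2-\alpha\eta^2y^4,\qquad\sigma=\eta r^2 .
\]
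On $\Omega$ we have $\phi\le C-c|t|^2$, uniformly in $\eta$. By \eqref{flat},
\[
 \tilde\phi=\phi+b\sigma-a\sigma^2-\tfrac{3\alpha}k\,\eta\,y^2\sigma .
\]
This extension is exactly harmonic, so $\Theta(\gamma\circ\tilde\phi)=0$ and $\cH(\gamma\circ\phi)=0$. On fields with values in $E$, the linearization of $\Theta$ at $\gamma\circ\tilde\phi$ is
\begin{align*}
 \cL&=\Delta-\partial_r^2+\tfrac{n-1}r\partial_r+\big(|d\tilde\phi|^2+(\partial_r\tilde\phi)^2\big)K(\tilde\phi)\\
 &=\Delta-4\eta(\sigma\partial_\sigma^2-k\partial_\sigma)+\big(|d\tilde\phi|^2+4\eta\sigma(\partial_\sigma\tilde\phi)^2\big)K(\tilde\phi),
\end{align*}
where $\Delta$ and $d$ act in $t$. The linearization of $\cH$ at $\gamma\circ\phi$ is the differential operator
\[
 \cP w=c_n[r^{2k}]\,\cL\tilde w ,
\]
where $\tilde w$ is the series in $r^2$ with constant term $w$ and $\cL\tilde w=O(r^{2k})$. Since $\cL(Y(\tilde\phi))=0$, we have $\cP(Y(\phi))=0$.

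\begin{lemma}\label{negative}
For small $\eta$, there is a compactly supported smooth $v$ such that $w=\chi Y(\phi)+v$ satisfies $\int_{\R^2}\langle\cP w,w\rangle<0$.
\end{lemma}

The integral converges, since $\cP w$ is supported in $\Omega\cup\supp v$.

\begin{proof}
We work with series in $r^2$, or equivalently in $\sigma$, with coefficients in $\cS$, modulo $r^{2k+2}$. The operator $\cL$ acts on them, because its radial part annihilates $r^{2k+2}$. The pairing $[r^{2k}]\int\langle\cL z,z'\rangle$ is symmetric. Indeed, after multiplication by $r^{1-n}$ its antisymmetric part is the coefficient of $r^{-1}$ in an $r$--derivative.

Put $W=\chi Y(\tilde\phi)$ and $G=\cL W$. The coefficients of $G$ are supported in $\Omega$ and lie in $\cS$. Define
\[
 Q(z)=c_n[r^{2k}]\int\langle G,W\rangle+2\langle G,z\rangle+\langle\cL z,z\rangle .
\]

In the variable $\sigma$, both $\cL$ and $G$ are smooth in $\eta$ up to $\eta=0$. At $\eta=0$ they equal $\cJ_{\theta(\sigma)}$ and $G_{\theta(\sigma)}$, where $\theta(\sigma)=\theta+b\sigma-a\sigma^2$. Since $\cJ_{\theta(\sigma)}$ is invertible, we can solve successively for series $z_0,\dots,z_k$ in $\sigma$ such that
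\[
 z=\sum_{i=0}^k\eta^iz_i\qquad\text{satisfies}\qquad\cL z+G=O(\eta^{k+1}).
\]
Here $z_0=-\cJ_{\theta(\sigma)}^{-1}G_{\theta(\sigma)}$. As $[r^{2k}]=\eta^k[\sigma^k]$, we obtain
\begin{equation}\label{Qz}
 Q(z)=\eta^k\big(c_n[\sigma^k]\,\mathsf C(\theta(\sigma))+O(\eta)\big).
\end{equation}

For $v\in\cS$, let $v^*$ be the series with constant term $v$ such that $\cL v^*+G=O(r^{2k})$. Take for $v$ the constant term of $z$, and put $z'=z-v^*$. Then $z'$ has no constant term, and $\cL z'=\cL z+G$ modulo $r^{2k}$. The recursion in powers of $r^2$ which determines $z'$ involves only differential operators, with coefficients polynomially bounded uniformly in $\eta$. So $z'=O(\eta^{k+1})$ in $\cS$. By symmetry of the pairing,
\[
 Q(z)-Q(v^*)=c_n[r^{2k}]\int2\langle\cL v^*+G,z'\rangle+\langle\cL z',z'\rangle=O(\eta^{2k+2}).
\]
Here the first term contributes nothing, being $O(r^{2k+2})$. By \eqref{sign} and \eqref{Qz}, $Q(v^*)<0$ for small $\eta$.

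Fix such an $\eta$. The map $v\mapsto Q(v^*)$ is continuous on $\cS$, so we may take $v$ compactly supported. The coefficients of $v^*$ are then supported in $\Omega\cup\supp v$, where $W$ decays rapidly. We may therefore integrate by parts against $W$, and we find
\[
 Q(v^*)=c_n[r^{2k}]\int\langle\cL(W+v^*),W+v^*\rangle=\int\langle\cP w,w\rangle .\qedhere
\]
\end{proof}

The operator $\cP$ is real. Passing to real or imaginary parts, we may assume from now on that $Y$ and $v$ are real. The Jacobi field $Y$ still decays exponentially at $-\infty$.

\subsubsection{Construction of the periodic map}
We use the strong unstable manifold theorem \cite{HPS}. At a fixed point of a smooth diffeomorphism, the generalized eigenspaces with eigenvalues of modulus greater than $1$ span the tangent space of a smooth local submanifold, on which the inverse map is a contraction. Apply this to the time $\ell$ map of the geodesic flow at $\gamma'(0)$. The iterates of a smooth contraction converge exponentially with all their derivatives. We thus obtain a smooth family of unit speed geodesics $\Gamma(\xi,\cdot)$, for small $\xi$, with
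\[
 \Gamma(0,\cdot)=\gamma,\qquad\partial_\xi\Gamma(0,\cdot)=Y .
\]
For $s\le0$, all derivatives of $\Gamma$ are bounded, and $|\partial_\xi\Gamma|\le Ce^{cs}$. The product $\langle\partial_\xi\Gamma,\partial_s\Gamma\rangle$ is independent of $s$, so it vanishes.

Regard $v$ as a vector field along $\gamma\circ\phi$ in $\R^q$, and set
\[
 u_\eps=\Pi\big(\Gamma(\eps\chi,\phi)+\eps v\big),\qquad I(\eps)=\int_{\R^2}\langle\cH(u_\eps),\partial_\eps u_\eps\rangle .
\]
The integrand vanishes outside $\Omega\cup\supp v$, by \eqref{geod}. On $\Omega$ we have $|\cH(u_\eps)|\le C\eps(1+|t|)^C$ and $|\partial_\eps u_\eps|\le Ce^{-c|t|^2}$. By dominated convergence,
\[
 I(\eps)/\eps\longrightarrow\int\langle\cP w,w\rangle<0\qquad\text{as }\eps\to0 .
\]
Fix $\eps_1>0$ with $\int_0^{\eps_1}I<0$.

Let $\psi$ be a smooth odd function such that $\psi(4-x)=\psi(x)$, $\psi(x)=x$ on $[-1,1]$, and $\psi\ge1$ on $[1,2]$. It has period $8$. Put
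\[
 \Psi_R(x,y)=\big(R\,\psi(x/R),\ R^2\psi(y/R^2)\big).
\]
The map $u_\eps\circ\Psi_R$ is defined on the torus with periods $(8R,8R^2,1,\dots,1)$. It factors through $\R^2$, so it is null--homotopic.

The torus consists of four mirror copies of the region $|x|\le2R$, $|y|\le2R^2$. On the part $|x|\le R$, $|y|\le R^2$, the map $\Psi_R$ is the identity. On the rest of the region $|\Psi_R|\ge R$. There the integrand of $\frac d{d\eps}\E(u_\eps\circ\Psi_R)$ vanishes unless $\Psi_R\in\Omega$, by \eqref{geod} and the orthogonality of $\partial_\xi\Gamma$ and $\partial_s\Gamma$. Where $\Psi_R\in\Omega$, it is $O(R^Ce^{-cR^2})$. Hence
\[
 \E(u_{\eps_1}\circ\Psi_R)-\E(u_0\circ\Psi_R)\longrightarrow4\int_0^{\eps_1}I<0\qquad\text{as }R\to\infty .
\]
Finally, $\phi\circ\Psi_R$ is a function of $x$ plus a function of $y$. So \eqref{geod} gives
\[
 \E(u_0\circ\Psi_R)=O\big(R^{7-n}+R^{11-2n}+\alpha R^{19-2n}\big).
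\]
This tends to $0$, because $n\ge8$, and $\alpha=0$ when $n=8$. Thus $\E(u_{\eps_1}\circ\Psi_R)<0$ for large $R$. \qed

\section{A homotopy class without C--harmonic maps}

\subsection{Situation}

For $n=4$ and $N=S^1$, the C--harmonic equation is linear. It is solvable in every homotopy class when the Paneitz operator $\mathrm P_4=\Delta^2+\delta Td$ has only the constants in its kernel. Chen, Kao and Lien \cite{CKL} prove that this kernel condition is generic. They also recall Singer's example, a product of surfaces on which it fails. We use a product of surfaces on which the extra kernel appears only on a double cover.

\subsection{Statement}

On $\widehat S=(\R/2\pi\mathbb Z)^2$, consider the metrics
\[
 g_\eps=e^{2\eps\psi(x)}\big(dx^2+\tfrac14dy^2\big),\qquad\psi=\cos x+\cos2x .
\]
They are invariant under $\iota(x,y)=(-x,y+\pi)$, and $\mathbb K=\widehat S/\iota$ is a Klein bottle. Let $\Sigma_\mu$ be a fixed closed hyperbolic surface, rescaled to have curvature $-\mu$.

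\begin{theorem}\label{example}
For each small $\eps>0$ there is $\mu$ near $\frac34$ such that $M=(\mathbb K,g_\eps)\times\Sigma_\mu$ has the following properties.
\begin{enumerate}
\item The operator $\mathrm P_4$ is nonnegative, and its kernel consists of the constants.
\item No map homotopic to the projection $M\to(\mathbb K,g_0)$ is C--harmonic.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem \ref{example}}

Work on $\widehat M=\widehat S\times\Sigma_\mu$. The Gauss curvature of $g_\eps$ is $\kappa=-\eps e^{-2\eps\psi}\psi''$. The tensor $T$ of \eqref{E4} equals $-\frac23\kappa-\frac43\mu$ along $\widehat S$, and $\frac43\kappa+\frac23\mu$ along $\Sigma_\mu$.

At $(\eps,\mu)=(0,\frac34)$, the eigenvalues of $\mathrm P_4$ are $(\lambda+\nu)^2-\lambda+\frac12\nu$. Here $\lambda=i^2+4j^2$ with $i,j\in\mathbb Z$, and $\nu$ is an eigenvalue of $\Sigma_\mu$. So $\mathrm P_4\ge0$, and its kernel is spanned by $1$, $\cos x$ and $\sin x$.

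For nearby parameters, let $\lambda_-$ be the lowest eigenvalue on $\iota$--odd functions. Let $\lambda_+$ be the lowest eigenvalue on $\iota$--even functions orthogonal to the constants. Both are simple, so they and their eigenfunctions depend smoothly on $(\eps,\mu)$. The eigenfunctions depend only on $x$, since $\mathrm P_4$ preserves such functions. On them the quadratic form of $\mathrm P_4$ is a positive multiple of
\[
 \int_0^{2\pi}e^{-2\eps\psi}f''^2+\Big(\tfrac23\eps e^{-2\eps\psi}\psi''-\tfrac43\mu\Big)f'^2\,dx .
\]
Evaluating at $\cos x$ and at $\sin x$, we get
\[
 \lambda_\pm=1-\tfrac43\mu\pm\tfrac13\eps+O\big(\eps^2+(\mu-\tfrac34)^2\big).
\]
By the implicit function theorem, we may choose $\mu=\mu(\eps)$ so that $\lambda_-=0$. Then $\lambda_+=\frac23\eps+O(\eps^2)>0$, which proves (1). On $\widehat M$, the kernel of $\mathrm P_4$ contains a function $f(x)=\sin x+O(\eps)$, the error being small in $C^1$.

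Suppose that some map homotopic to the projection is C--harmonic. It lifts to a C--harmonic map from $\widehat M$ to the flat torus $(\widehat S,g_0)$. The first component of the lift is $x+v$, with $v$ real valued. Since $\delta\,dx=0$, the equation for this component reads $\mathrm P_4v+\delta(T\,dx)=0$. Pairing it with $f$ gives
\[
 0=\int_0^{2\pi}\Big(\tfrac23\eps e^{-2\eps\psi}\psi''-\tfrac43\mu\Big)f'\,dx=-\tfrac{2\pi}3\,\eps+O(\eps^2).
\]
This is impossible for small $\eps>0$, which proves (2). \qed

\end{document}
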